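\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\End}{\mathrm{End}}


\begin{document}

\title[Exceptional families of foliations]{Exceptional families of foliations on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lins Neto's counterexamples to the Poincar\'e problem are families of foliations which, on a fixed surface, contain infinitely many fibrations. We classify such families, with no assumption on the genus of the fibres or on the tangency set. They all come from linear foliations on a quotient of a power of an elliptic curve $E$ by a cyclic group of order $1$, $2$, $3$, $4$ or $6$. In particular, a pencil containing sufficiently many fibrations is the pull-back of the linear pencil on a quotient of $E\times E$.

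\bigskip

\noindent {\tiny R\'ESUM\'E}. \
Les contre-exemples de Lins Neto au probl\`eme de Poincar\'e sont des familles de feuilletages qui contiennent, sur une surface fix\'ee, une infinit\'e de fibrations. Nous classifions ces familles : elles proviennent toutes de feuilletages lin\'eaires sur un quotient cyclique d'une puissance d'une courbe elliptique.
\end{abstract}

\maketitle

\section*{Introduction}

A foliation on a projective surface is algebraically integrable when its leaves are the level curves of a rational function. In 1891 Poincar\'e \cite{Po} asked whether the degree of these curves can be bounded from the degree of the foliation and the exponents of its singular points. Lins Neto \cite{LN1} showed that it cannot. He found pencils of plane foliations with singularities of fixed type in which, after a fixed sequence of blow-ups, infinitely many members become fibrations. McQuillan \cite{Mc} and Guillot \cite{Gu} recognized the basic examples as quotients of the pencil of linear foliations on the square of an elliptic curve, see also \cite{GMMP}. Their pull-backs by rational maps give further examples, in which the genus of the fibres is unbounded too.

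This paper shows that, on a fixed surface, linear foliations on powers of elliptic curves are the only source of this phenomenon. The classification of these exceptional families was begun by Lins Neto \cite{LN2,LN3}, who treated families having a member with a first integral of genus one. Puchuri \cite{Pu} classified the surfaces carrying a flat pencil with invariant tangency set. These hypotheses exclude the general pull-back, and as far as we know the problem has remained open without them. The degree bounds of \cite{Pe2,PS} do not apply to it, because they involve the genus of the leaves.

Our starting point is the formula, already exploited by Poincar\'e, which relates the degree of a fibration to its non-reduced fibres. When all the components of each fibre have the same multiplicity, it bounds the degree unless the Euler characteristic of the base orbifold is zero or close to zero. The difficulty lies in the fibres with several different multiplicities. We control them by means of a Wronskian divisor, of the kind used for foliations in \cite{Pe1}. It is classical that relative Wronskians vanish to high order along components of reducible fibres, see for instance \cite{Cu} for stable curves. We prove such an estimate for arbitrary fibres and deduce that if one component has degree comparable to that of the whole fibre, then the rest of the fibre has bounded degree, see Proposition~\ref{key}.

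Section 1 fixes the notation and describes the model families, which we call Kummer systems. Section 2 compares the inflection divisor of a fibration with its singular fibres. Section 3 deals with fibrations whose base is a Euclidean orbifold, and shows that they belong to Kummer systems. In the last section we prove the main result, Theorem~\ref{main}: with finitely many exceptions, the fibrations of a given surface whose foliation has bounded degree belong to finitely many Kummer systems. The classification of exceptional families and of exceptional pencils follows. On the projective plane, only the Gaussian and the Eisenstein lattices occur for pencils.

Throughout the paper the surface is fixed. For plane foliations this means that the base points of the first integrals are resolved by blow-ups which do not depend on the parameter, as in Lins Neto's examples. We make no claim about families whose base points move.

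\section{Foliations, fibrations and Kummer systems}

\subsection{Basic definitions}

Let $X$ be a smooth complex projective surface with canonical divisor $K$. We fix an ample divisor $H$ such that $H+\frac12K$ is also ample, and for every divisor $D$ we put
$$\deg D=\left(H+\tfrac12K\right)\cdot D .$$

A foliation $\FF$ on $X$ is given by a line bundle $N_{\FF}$ and a section of $\Omega^1_X\otimes N_{\FF}$ with isolated zeros. Equivalently, it is given by local vector fields with isolated zeros which glue to a section of $T_X\otimes K_{\FF}$, where $K_{\FF}=K+N_{\FF}$; see \cite{Br}. Every non-zero rational or twisted $1$-form defines a foliation, obtained by removing its divisorial zeros and poles. The \textbf{degree} of $\FF$ is $\deg K_{\FF}$.

A \textbf{fibration} is a surjective morphism $f:X\to B$ with connected fibres onto a smooth curve. We identify it with the foliation $\FF$ defined by $df$. We write $\Phi$ for the general fibre, $\Phi_b$ for the fibre over $b\in B$ and $G_b$ for the reduced curve underlying $\Phi_b$. Since $df$ vanishes to order $m-1$ along a component of multiplicity $m$, we have the numerical equivalence
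\begin{equation}\label{normal}
N_{\FF}\equiv(2-2g(B))\,\Phi-\sum_{b\in B}(\Phi_b-G_b).
\end{equation}
For $c\ge0$ we denote by $\Fib(c)$ the set of fibrations of $X$ with $\deg K_{\FF}\le c$.

We will use the following consequences of Zariski's lemma \cite[III.8.2]{BHPV}. One has $G_b^2\le0$ for all $b$, and each component of a reducible fibre has negative self-intersection. Both the number of reducible fibres and the number of components of a fibre are at most the Picard number of $X$.

\begin{lemma}\label{finite}
Let $s>0$.
\begin{itemize}
\item[(a)] $X$ contains finitely many irreducible curves $C$ with $C^2<0$ and $\deg C\le s$.
\item[(b)] $X$ has finitely many fibrations with $\deg G_b\le s$ for some $b$.
\end{itemize}
In particular, a projective surface has at most countably many fibrations.
\end{lemma}

\begin{proof}
Effective divisors of degree at most $s$ lie in finitely many numerical classes. Distinct irreducible curves intersect non-negatively, so a class of negative square contains at most one of them. This gives (a). If two fibrations have fibres whose components represent the same set of numerical classes, then their general fibres satisfy $\Phi\cdot\Phi'=0$, and the fibrations coincide. This gives (b).
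\end{proof}

\subsection{Exceptional families}

A \textbf{family} of foliations on $X$ is given by a connected Riemann surface $T$, a line bundle $\NN$ on $X\times T$, and a holomorphic section $\theta$ of $\mathrm{pr}_X^*\Omega^1_X\otimes\NN$ whose restriction $\theta_t$ to each $X\times\{t\}$ is non-zero. We denote by $\FF_t$ the foliation defined by $\theta_t$, and we always assume that the $\FF_t$ are not all equal. The number $\deg(K+\NN_t)$ does not depend on $t$. We call it the degree of the family; it bounds the degree of every $\FF_t$.

By a discrete subset of $T$ we mean one without accumulation points in $T$. The condition $\theta_t\wedge\theta_{t_0}=0$ is analytic in $t$, so a given foliation occurs in a family only for a discrete set of parameters.

A \textbf{pencil} is a family over $T=\Pp^1$ of the form $\theta_t=\alpha+t\beta$, where $\alpha,\beta\in H^0(X,\Omega^1_X\otimes N)$ for some line bundle $N$, and $\alpha\wedge\beta\ne0$.

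We say that a family is \textbf{exceptional} if the set of $t$ for which $\FF_t$ is a fibration is not discrete. A reduced singularity has finitely many separatrices, so a foliation with reduced singularities and a rational first integral is a fibration. Hence a family with a non-discrete set of algebraically integrable members, whose singularities are reduced by one and the same sequence of blow-ups, is exceptional on the blown-up surface. We do not require the analytic type of the singularities to be constant.

\subsection{Kummer systems}

Let $E$ be an elliptic curve with holomorphic $1$-form $dz$. Through its action on $dz$ we regard $\End(E)$ as a subring of $\CC$, and we put $\KK=\End(E)\otimes\QQ$. This field is $\QQ$ or an imaginary quadratic field. If the group $\mu_k$ of $k$-th roots of unity is contained in $\End(E)$, then $k\in\{1,2,3,4,6\}$. For $k\ge3$ this forces $E\simeq\CC/\ZZ[e^{2\pi i/k}]$.

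A \textbf{Kummer system} of rank $r\ge1$ on $X$ consists of:
\begin{itemize}
\item[(a)] an elliptic curve $E$ and a group $\mu_k\subset\End(E)$;
\item[(b)] a smooth projective surface $Y$ with an action of $\mu_k$, and an invariant morphism $\pi:Y\to X$ such that $Y/\mu_k\to X$ is birational;
\item[(c)] equivariant morphisms $u_1,\dots,u_r:Y\to E$ such that the forms $u_j^*dz$ are linearly independent over $\CC$.
\end{itemize}
For $a\in\CC^r\setminus\{0\}$ we put $\omega_a=\sum a_j\,u_j^*dz$. Each $\zeta\in\mu_k$ multiplies $\omega_a$ by $\zeta$, so the foliation defined by $\omega_a$ descends to a foliation $\FF^a$ on $X$. The foliations $\FF^a$, $a\in\Pp^{r-1}$, are the \textbf{members} of the system. They are the pull-backs of the linear foliations by the rational map $X\dashrightarrow E^r/\mu_k$. The members $\FF^a$ with $a\in\Pp^{r-1}(\KK)$ are called \textbf{rational}.

\begin{remark}\label{converse}
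Let $\tilde X$ be a resolution of $Y/\mu_k$. On $\tilde X$ the members of the system have bounded degree, and the rational ones are fibrations. Indeed, choose a non-zero $h\in\CC(Y)$ with $\zeta^*h=\zeta h$ for all $\zeta\in\mu_k$. The forms $\omega_a/h$ descend to sections of $\Omega^1_{\tilde X}(Z)$ for one fixed divisor $Z$, which bounds the degree. If $a\in\End(E)^r$, then $\sum a_ju_j$ induces a morphism $\tilde X\to E/\mu_k$, and $\FF^a$ is given by its Stein factorization.
\end{remark}

\section{Inflection divisor versus singular fibres}

In this section we fix $c\ge 0$ and consider a fibration $f:X\to B$ in $\Fib(c)$, with foliation $\FF$. We put
$$n=\deg\Phi=H\cdot\Phi+g(\Phi)-1,$$
a positive integer. All constants depend only on $X$, $H$ and $c$. We first bound the self-intersections of the components of the fibres.

\begin{lemma}\label{selfint}
The numerical class of $N_{\FF}$ takes finitely many values on $\Fib(c)$. Moreover, there is a constant $\gamma_0>0$ such that $-C^2\le\gamma_0$ for every irreducible component $C$ of every fibre.
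\end{lemma}

\begin{proof}
Write $N=N_{\FF}$ and choose $l$ such that $T_X(lH)$ is globally generated. The foliation gives a non-zero map $T_X\to N$, so $N+lH$ is effective. Its degree is bounded, which proves the first assertion.

Let $\mu_b$ be the sum of the Milnor numbers of the singular points of $G_b$. The topological Euler characteristic of $G_b$ is $e(G_b)=-(K+G_b)\cdot G_b+\mu_b$, and $e(\Phi)=-K\cdot\Phi$. By (\ref{normal}) we have $N^2=\sum_bG_b^2$. Substituting in
$e(X)=e(B)e(\Phi)+\sum_b\big(e(G_b)-e(\Phi)\big)$
and using (\ref{normal}) again, we obtain
$$\sum_b\mu_b=e(X)+K\cdot N+N^2 .$$

Now write $\Phi_b=\sum m_iC_i$. At a point of $G_b$ with $\rho$ branches and delta invariant $\delta_0$, the Milnor number is $2\delta_0-\rho+1\ge\delta_0$. Therefore $\sum_{i<j}C_i\cdot C_j\le\mu_b$. Since $C_i^2\le 0$ for all $i$, and $G_{b'}^2\le0$ for all $b'\in B$, every component $C$ of $\Phi_b$ satisfies
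$$-C^2\le-\sum_iC_i^2=-G_b^2+2\sum_{i<j}C_i\cdot C_j\le -N^2+2\big(e(X)+K\cdot N+N^2\big).$$
The right-hand side takes finitely many values.
\end{proof}

Let $L=\OO_X(K+H)$ and $V=f_*L$. By the Riemann--Roch theorem on $\Phi$, the vector bundle $V$ has rank $n$. For every ample line bundle $A$ on $B$, Kodaira's theorem gives $H^1(X,L\otimes f^*A)=0$, hence $H^0(B,R^1f_*L\otimes A)=0$. Taking $A$ sufficiently ample we get
\begin{equation}\label{vanishing}
R^1f_*L=0 .
\end{equation}
Consequently $\chi(B,V)=\chi(X,L)=h^0(X,L)\ge0$, and the degree $v$ of $V$ satisfies
\begin{equation}\label{degV}
v=\chi(B,V)+n(g(B)-1)\ge-n .
\end{equation}

Let $s_1,\dots,s_n$ be a local frame of $V$, regarded as functions by means of a local trivialization of $L$. Let $\xi$ be a local vector field with isolated zeros defining $\FF$. The \textbf{inflection divisor} $I(f)$ is defined by the vanishing of
\begin{equation}\label{wronskian}
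\det\left(\begin{array}{ccc}
s_1&\cdots&s_n\\
\xi(s_1)&\cdots&\xi(s_n)\\
\vdots&&\vdots\\
\xi^{n-1}(s_1)&\cdots&\xi^{n-1}(s_n)
\end{array}\right).
\end{equation}
Multiplying all the $s_i$ by a unit $h$ multiplies (\ref{wronskian}) by $h^n$, and multiplying $\xi$ by $h$ multiplies it by $h^{n(n-1)/2}$. A change of frame of $V$ multiplies it by the determinant of the change, because $\xi$ annihilates the functions coming from $B$. Thus (\ref{wronskian}) defines a global section of
$$L^{\otimes n}\otimes K_{\FF}^{\otimes n(n-1)/2}\otimes f^*(\det V)^{-1}.$$
This section is not zero, since the $s_i$ are linearly independent on a general fibre. So $I(f)$ is an effective divisor, and by (\ref{degV})
\begin{equation}\label{degI}
\deg I(f)=n\deg L+\frac{n(n-1)}2\deg K_{\FF}-vn\le w\,n^2,
\end{equation}
where $w=|\deg L|+\frac c2+1$. Only the part of $I(f)$ contained in the fibres will matter.

\begin{lemma}\label{order}
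Let $C$ be a component of a reducible fibre, and write $\Phi_b=mC+R$, where $R$ does not contain $C$. Put $\delta=\deg C$ and $\gamma=-C^2$. Then for every integer $j\ge1$
$$I(f)\ge\left(jm\delta-\tfrac12j^2m^2\gamma\right)R .$$
\end{lemma}

\begin{proof}
Consider the exact sequence
$$0\to L(-jR)\to L\to L|_{jR}\to0 .$$
The fibres of $f$ have dimension one, so (\ref{vanishing}) implies $H^1(jR,L|_{jR})=0$. We have $\deg R=n-m\delta$ and $R^2=-m^2\gamma$. By the Riemann--Roch theorem on $X$,
\begin{align*}
h^0(jR,L|_{jR})&=\chi(L)-\chi(L(-jR))=j\left(H+\tfrac12K\right)\cdot R-\tfrac12j^2R^2\\
&=j(n-m\delta)+\tfrac12j^2m^2\gamma .
\end{align*}

Let $x$ be a local parameter of $B$ at $b$. The stalk $V_b$ is a free $\OO_{B,b}$-module of rank $n$. Let $V'$ be the kernel of the restriction map $V_b\to H^0(jR,L|_{jR})$; it contains $x^jV_b$. By the theorem on elementary divisors there are a basis $s_1,\dots,s_n$ of $V_b$ and integers $0\le d_i\le j$ such that the $x^{d_i}s_i$ form a basis of $V'$. Then
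$$\sum_i d_i=\dim V_b/V'\le j(n-m\delta)+\tfrac12j^2m^2\gamma .$$

Let $C'$ be a component of $R$, of multiplicity $m'$. Since $x^{d_i}s_i$ vanishes along $C'$ to order at least $jm'$, the section $s_i$ vanishes along $C'$ to order at least $(j-d_i)m'$. The curve $C'$ is invariant by $\FF$, so applying $\xi$ does not lower the order of vanishing along it. Thus the whole $i$-th column of (\ref{wronskian}) vanishes along $C'$ to order at least $(j-d_i)m'$. The determinant therefore vanishes to order at least
$$\Big(jn-\sum_id_i\Big)m'\ge\left(jm\delta-\tfrac12j^2m^2\gamma\right)m' . \qedhere$$
\end{proof}

Comparing this lemma with the degree of $I(f)$ gives the basic estimate.

\begin{proposition}\label{key}
There is a constant $M$ such that, for every fibration in $\Fib(c)$ and every component $C$ of multiplicity $m$ of a fibre $\Phi_b$,
$$(\deg C)^2\cdot\deg(\Phi_b-mC)\le M\,(\deg\Phi)^2 .$$
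\end{proposition}

\begin{proof}
If the fibre is irreducible the left-hand side is zero. Otherwise we keep the notation of Lemma~\ref{order}; we have $0<\gamma\le\gamma_0$.

If $\delta<m\gamma$, then $\delta^2<m\delta\gamma\le n\gamma$, and so $\delta^2\deg R\le\gamma n^2$.

If $\delta\ge m\gamma$, let $j$ be the integer part of $\delta/(m\gamma)$. Then $j\ge 1$ and $\delta/2\le jm\gamma\le\delta$, whence
$$jm\delta-\tfrac12j^2m^2\gamma\ge\tfrac12jm\delta\ge\frac{\delta^2}{4\gamma}.$$
Lemma~\ref{order} and (\ref{degI}) give $\delta^2\deg R\le4\gamma w\,n^2$.

As $w\ge1$, the constant $M=4\gamma_0w$ works in both cases.
\end{proof}

\section{The Euclidean case}

Let $D\subset X$ be a reduced curve, possibly empty. We say that a fibration $f:X\to B$ is \textbf{Euclidean outside $D$} if there are an elliptic curve $E_f$, a group $\mu_k\subset\End(E_f)$ and an isomorphism $B\simeq E_f/\mu_k$ with the following property: for every $b\in B$, each component of $\Phi_b$ not contained in $D$ has multiplicity equal to the ramification index of $E_f\to B$ over $b$.

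\begin{proposition}\label{euclidean}
Given $D$, there are finitely many Kummer systems on $X$ such that every fibration which is Euclidean outside $D$ is a rational member of one of them.
\end{proposition}

\begin{proof}
Let $f$ be such a fibration and let $X'$ be the normalization of $X\times_BE_f$. It is irreducible, because the general fibre of $f$ is irreducible, and $X'\to X$ is a Galois cover with group $\mu_k$.

This cover is unramified over $X\setminus D$. To see this, take $p\notin D$, let $x$ be a local parameter of $B$ at $f(p)$, and let $m$ be the ramification index of $E_f\to B$ over $f(p)$. Near $p$ we have $x\circ f=h^m$ for a holomorphic function $h$. Over a neighbourhood of $p$ the fibre product consists of copies of $\{y^m=h^m\}$, whose normalization is a disjoint union of copies of that neighbourhood.

Therefore $X'$ and its $\mu_k$-action are determined by a homomorphism $\pi_1(X\setminus D)\to\mu_k$, with $k\le 6$. The fundamental group is finitely generated, so there are finitely many possibilities. We fix one of them and let $Y$ be the minimal resolution of $X'$, to which the action lifts. Each fibration $f$ leading to this cover provides a non-constant equivariant morphism $Y\to E_f$.

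The curve $E_f$ admits an equivariant isogeny onto a member of a finite list of elliptic curves. If $k\ge3$ this holds because $E_f\simeq\CC/\ZZ[e^{2\pi i/k}]$. If $k\le2$ every isogeny is equivariant, and $E_f$ is a quotient of $\Alb(Y)$. By Poincar\'e's reducibility theorem \cite[\S5.3]{BL}, the elliptic quotients of an abelian variety fall into finitely many isogeny classes. We fix a curve $E$ in the list. For the corresponding fibrations, the pull-back of the foliation to $Y$ is defined by a form $u^*dz$, with $u:Y\to E$ equivariant.

Let $\Omega\subset H^0(Y,\Omega^1_Y)$ be the $\KK$-vector space spanned by the forms $u^*dz$, where $u$ runs over all the equivariant morphisms $Y\to E$. It has finite dimension, since $\mathrm{Hom}(\Alb(Y),E)$ is finitely generated. Choose equivariant morphisms $u_1,\dots,u_r$ such that the $u_j^*dz$ form a $\KK$-basis of $\Omega$. The induced homomorphism $\Alb(Y)\to E^r$ is surjective. Otherwise, again by the reducibility theorem, its image would be annihilated by a non-zero homomorphism $E^r\to E$, and this would give a $\KK$-linear relation among the $u_j^*dz$. Hence these forms are linearly independent over $\CC$ and define a Kummer system. Every non-zero element of $\Omega$ defines a rational member of it.
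\end{proof}

\section{Main theorem}

We now show that almost every fibration in $\Fib(c)$ falls under Proposition~\ref{euclidean}. Before doing so we prove two lemmas on the way a family can meet a Kummer system.

\begin{lemma}\label{meet}
Consider a family $(\FF_t)_{t\in T}$ and a Kummer system of rank $r$ on $X$, and put $\Gamma_t=\{a\in\Pp^{r-1}:\FF^a=\FF_t\}$.
\begin{itemize}
\item[(a)] The set of $t$ for which $\Gamma_t$ has more than one point is discrete.
\item[(b)] Either the set of $t$ with $\Gamma_t\neq\emptyset$ is discrete, or there is a holomorphic map $a:T\to\Pp^{r-1}$ such that $\FF_t=\FF^{a(t)}$ for all $t$.
\end{itemize}
For a pencil, each of these discrete sets has at most $r$ elements.
\end{lemma}

\begin{proof}
The equality $\FF^a=\FF_t$ means that $\omega_a\wedge\pi^*\theta_t=0$. Evaluating at the points of $Y$, we get a system of linear equations in $a$ whose coefficients are, locally on $T$, holomorphic in $t$. So $\Gamma_t$ is a linear subspace, and the two sets in the statement are defined by the vanishing of minors. Each of them is therefore discrete or equal to $T$. For a pencil the minors are binary forms of degree at most $r$, which proves the last assertion.

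Suppose that $\dim\Gamma_t\ge1$. Then the pull-back of $\FF_t$ to $Y$ is defined by two linearly independent holomorphic $1$-forms, so it is a fibration by the theorem of Castelnuovo and de Franchis \cite[\S IV.5]{BHPV}. The surface $Y$ has at most countably many fibrations, and each occurs for a discrete set of parameters. Hence this happens for at most countably many $t$, which proves (a).

If $\Gamma_t\neq\emptyset$ for all $t$, then by (a) and Cramer's rule the solution of the system is a meromorphic map $a:T\to\Pp^{r-1}$. It is holomorphic because $T$ is a Riemann surface, and $a(t)\in\Gamma_t$ for all $t$ by continuity.
\end{proof}

\begin{lemma}\label{line}
If the family is a pencil, the map $a$ of Lemma~\ref{meet}(b) is an isomorphism of $\Pp^1$ onto a line.
\end{lemma}

\begin{proof}
We trivialize $N$ on a Zariski open set and regard $\alpha$ and $\beta$ as rational $1$-forms on $Y$. We represent $a$ by a polynomial map $\CC\to\CC^r\setminus\{0\}$. Expanding $\omega_{a(t)}$ in the basis $\alpha,\beta$ we find
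$$\omega_{a(t)}=h(t)\,(\alpha+t\beta),\qquad h\in\CC(Y)[t],$$
and $h(t)$ is a non-zero element of $\CC(Y)$ for each $t\in\CC$. It suffices to prove that $h$ does not depend on $t$. For then $a(t)=a^0+ta^1$, and $a^0,a^1$ are independent because $\alpha\wedge\beta\ne0$.

Suppose that $h$ has positive degree in $t$. An irreducible factor of $h$ defines an irreducible surface $Z\subset Y\times\Pp^1$ which dominates $Y$. It also dominates $\Pp^1$, since no $h(t)$ is zero. The general fibres $Z_t$ of $Z\to\Pp^1$ are thus homologous curves in $Y$ which sweep out a dense set. For general $t$, no component of $Z_t$ lies in the polar set of $\alpha$, of $\beta$ or of the coefficients of $h$, so $\omega_{a(t)}$ vanishes on $Z_t$. The form $i\,\omega_{a(t)}\wedge\overline{\omega_{a(t)}}$ is closed and semipositive. For general $s$ and $t$ we get
$$\int_{Z_s}i\,\omega_{a(t)}\wedge\overline{\omega_{a(t)}}=\int_{Z_t}i\,\omega_{a(t)}\wedge\overline{\omega_{a(t)}}=0 ,$$
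so the pull-back of $\omega_{a(t)}$ to $Z_s$ is zero. As the curves $Z_s$ sweep out a dense set, $\omega_{a(t)}\wedge\omega_{a(t')}=0$ for general $t$ and $t'$. But this product equals $h(t)h(t')(t'-t)\,\alpha\wedge\beta$, which is not zero.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective surface and let $c\ge0$. There are finitely many Kummer systems on $X$ such that every fibration of $X$ with $\deg K_{\FF}\le c$, with finitely many exceptions, is a rational member of one of them.
\end{theorem}

\begin{proof}
For each integer $s\ge1$ let $D_s$ be the union of the irreducible curves of negative self-intersection and degree at most $s$. By Lemma~\ref{finite}(a) this is a finite union. By Proposition~\ref{euclidean} it is enough to find $s$ such that all but finitely many elements of $\Fib(c)$ are Euclidean outside $D_s$.

Assume that there is no such $s$. Then there are pairwise distinct fibrations $f_s\in\Fib(c)$ such that $f_s$ is not Euclidean outside $D_s$. We pass to subsequences freely, keeping the original indices, and we omit $s$ from the notation for the objects attached to $f_s$. By Lemma~\ref{finite}(b), $n=\deg\Phi$ tends to infinity. By Lemma~\ref{selfint}, $\deg N_{\FF}$ is bounded, so (\ref{normal}) gives
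\begin{equation}\label{balance}
\sum_{b\in B}\Big(1-\frac{\deg G_b}{n}\Big)=2-2g(B)+O\Big(\frac1n\Big).
\end{equation}
The terms on the left are non-negative, and an irreducible multiple fibre contributes at least $\frac12$. Hence $g(B)$ and the number of irreducible multiple fibres are bounded. The number of reducible fibres is bounded too. We may therefore assume that $g=g(B)$ is constant, that the reducible or non-reduced fibres are $\Phi_1,\dots,\Phi_q$ with $q$ constant, and that each ratio $\deg G_i/n$ converges. We number the fibres so that the limit is positive for $i\le p$ and zero for $i>p$.

Let $i\le p$. The number of components of $\Phi_i$ is bounded, so one of them, say $C_i$, satisfies $\deg C_i\ge\varepsilon n$ for a fixed $\varepsilon>0$. Write $\Phi_i=m_iC_i+R_i$, where $R_i$ does not contain $C_i$. Then $m_i\le1/\varepsilon$, and we may assume that $m_i$ is constant. By Proposition~\ref{key},
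\begin{equation}\label{rest}
\deg R_i\le M/\varepsilon^2 .
\end{equation}
It follows that $\deg G_i=n/m_i+O(1)$, and (\ref{balance}) becomes
$$\sum_{i\le p}\Big(1-\frac1{m_i}\Big)+(q-p)-\frac1n\sum_{i>p}\deg G_i=2-2g+O\Big(\frac1n\Big).$$
Letting $n$ tend to infinity we obtain
\begin{equation}\label{orbifold}
\sum_{i\le p}\Big(1-\frac1{m_i}\Big)+(q-p)=2-2g .
\end{equation}
Subtracting (\ref{orbifold}) from the previous equation shows that $\sum_{i>p}\deg G_i$ is bounded. The fibrations $f_s$ are pairwise distinct, so Lemma~\ref{finite}(b) forces $p=q$.

Now (\ref{orbifold}) leaves two possibilities.
\begin{itemize}
\item[(i)] $g=1$ and all the $m_i$ equal $1$. We take $E_f=B$ and $k=1$.
\item[(ii)] $g=0$ and the $m_i$ greater than $1$ form one of the lists
$$(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).$$
Let $k$ be the largest entry, and choose an affine coordinate $x$ on $B$ in which $\Phi_i$ lies over a finite point $x_i$. The normalization $E_f$ of the curve
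$$y^k=\prod_{m_i>1}(x-x_i)^{k/m_i}$$
is a connected cyclic cover of $B$. It has ramification index $m_i$ over $x_i$ and is unramified elsewhere, so it has genus one. Taking a totally ramified point as origin identifies the Galois group with $\mu_k\subset\End(E_f)$.
\end{itemize}
In both cases $f_s$ is Euclidean outside the union of the supports of the $R_i$. The components of the $R_i$ belong to reducible fibres, so they have negative self-intersection, and by (\ref{rest}) their degrees are bounded. They are therefore contained in $D_s$ for large $s$. This contradicts the choice of $f_s$.
\end{proof}

The first application is the classification of exceptional families. It requires neither a member of genus one, as in \cite{LN2}, nor flatness and an invariant tangency set, as in \cite{Pu}.

\begin{corollary}\label{families}
Let $(\FF_t)_{t\in T}$ be an exceptional family on $X$. There are a Kummer system on $X$ and a holomorphic map $a:T\to\Pp^{r-1}$ such that $\FF_t=\FF^{a(t)}$ for all $t$, and $a^{-1}(\Pp^{r-1}(\KK))$ is not discrete. Conversely, every family of this form is exceptional on a suitable blow-up of $X$.
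\end{corollary}

\begin{proof}
Take a convergent sequence of distinct parameters $t_\nu$ such that the $\FF_{t_\nu}$ are fibrations. Their degrees are bounded, and each foliation occurs finitely many times in the sequence. By Theorem~\ref{main} we may assume that they are all rational members of one Kummer system. Lemma~\ref{meet}(b) provides the map $a$, and Lemma~\ref{meet}(a) shows that $a(t_\nu)\in\Pp^{r-1}(\KK)$ for large $\nu$. The converse follows from Remark~\ref{converse}.
\end{proof}

For pencils the conclusion is sharper, and finitely many fibrations suffice. By the \textbf{linear pencil} on $(E\times E)/\mu_k$ we mean the one induced by the forms $dz_1+\lambda\,dz_2$, $\lambda\in\Pp^1$.

\begin{corollary}\label{pencils}
For every $X$ and $c\ge0$ there is an integer $\nu$ with the following property. If a pencil of degree at most $c$ on $X$ contains more than $\nu$ fibrations, then it is the pull-back of the linear pencil by a dominant rational map
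$$X\dashrightarrow(E\times E)/\mu_k,\qquad k\in\{1,2,3,4,6\}.$$
Its algebraically integrable members are exactly those with $\lambda\in\Pp^1(\KK)$. If $h^0(X,K)=0$, then $k\ge3$.
\end{corollary}

\begin{proof}
Let $\nu_0$ be the number of exceptions in Theorem~\ref{main}, let $r_1,\dots,r_l$ be the ranks of the Kummer systems, and put $\nu=\nu_0+\sum(r_j+1)$. If the pencil contains more than $\nu$ fibrations, then one of the systems, of rank $r$ say, has at least $r+2$ of them as rational members. By Lemmas~\ref{meet} and~\ref{line}, the pencil is parametrized by a line $\Lambda\subset\Pp^{r-1}$. For at least two of these $r+2$ parameters the set $\Gamma_t$ is a single point, so $\Lambda$ contains two points of $\Pp^{r-1}(\KK)$.

Represent these points by vectors $a',a''\in\End(E)^r$. The morphism
$$\Big(\sum a'_ju_j,\ \sum a''_ju_j\Big):Y\to E\times E$$
is equivariant. It is dominant, because distinct members of a pencil are distinct foliations and so $\omega_{a'}\wedge\omega_{a''}\ne0$. It pulls $dz_1+\lambda\,dz_2$ back to $\omega_{a'+\lambda a''}$, and hence it induces the required map.

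A member of the pencil is algebraically integrable if and only if the corresponding linear foliation on $E\times E$ is. This happens exactly when the leaf through the origin is an elliptic curve, that is, when $\lambda\in\Pp^1(\KK)$. Finally, if $k\le2$ the form $\omega_{a'}\wedge\omega_{a''}$ is invariant by $\mu_k$, and it descends to a non-zero holomorphic $2$-form on $X$.
\end{proof}

Applying this to a blow-up of the plane we obtain the following statement, which covers the setting of \cite{LN1}.

\begin{corollary}
Consider a pencil of foliations on $\Pp^2$. Suppose that infinitely many of its members have rational first integrals whose base points are resolved by one and the same sequence of blow-ups. Then the pencil is the pull-back, by a dominant rational map, of the linear pencil on $(E\times E)/\mu_k$, where $k\in\{3,4,6\}$ and $E=\CC/\ZZ[e^{2\pi i/k}]$. Up to a M\"obius transformation, the set of parameters of its algebraically integrable members is $\Pp^1(\QQ(i))$ or $\Pp^1(\QQ(\sqrt{-3}))$.
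\end{corollary}

Theorem~\ref{main} also tells on which surfaces the degree of a fibration is bounded in terms of the degree of its foliation.

\begin{corollary}
The following conditions on $X$ are equivalent.
\begin{itemize}
\item[(a)] Some smooth projective surface birational to $X$ carries infinitely many fibrations whose foliations have bounded degree.
\item[(b)] There is a dominant rational map $X\dashrightarrow(E\times E)/\mu_k$ for some $E$ and $k$.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) holds, then by Theorem~\ref{main} some Kummer system has two distinct members. Hence $u_i^*dz\wedge u_j^*dz\ne0$ for some $i,j$, and $(u_i,u_j)$ induces the map in (b). If (b) holds, blow up $X$ until the map becomes a morphism. The pull-back of the linear pencil is then a pencil whose members with $\lambda\in\Pp^1(\KK)$ are fibrations.
\end{proof}

\begin{remark}
Kummer systems of rank greater than two are needed in Corollary~\ref{families}. Let $X\subset E^3$ be a smooth very ample divisor. The three projections form a Kummer system with $k=1$, and $a(t)=(1:t:t^2)$ defines an exceptional family on $X$. By Lemmas~\ref{meet} and~\ref{line} this family is not contained in any pencil, since a smooth conic is not contained in a line.
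\end{remark}

\end{document}
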